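# Exact semimetal–metal transition of a Weyl semimetal in an incommensurate potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cubic-lattice Weyl semimetal with an incommensurate potential of strength $V$ and frequency $\alpha$ along one axis. A transition to a metal at $V\approx2.3$ has been reported numerically for the golden mean. We prove that the transition occurs exactly at $V=2$, for every Diophantine $\alpha$: the density of states at zero energy vanishes for all $V<2$ and is positive for all $V>2$. Below the transition we obtain the three Weyl velocities in closed form. We also show that the semimetal can contain finitely many nodal rings besides the Weyl points. Rings occur on a dense set of pairs $(\alpha,V)$, but for the golden mean they are absent when $V\le3/2$.

## I. INTRODUCTION

The bands of a Weyl semimetal (WSM) touch at isolated points, and its density of states (DOS) vanishes there as $E^2$. Whether this survives a potential that breaks translation symmetry has been studied extensively. Incommensurate potentials are of special interest because they have no rare regions and can be produced in optical lattices.

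Wang and Chen [1] added an Aubry–André potential along one axis of the cold-atom Weyl Hamiltonian of Ref. [2]. From a numerically broadened DOS they placed the semimetal–metal transition at $V\approx2.3$, above the localization threshold $V=2$ of the Aubry–André chain [3]. Later numerical work on three-dimensional quasiperiodic potentials found transitions at "magic" couplings where the velocity vanishes [4]. Mastropietro [5] proved that a related WSM is stable under a sufficiently weak quasiperiodic potential and weak interactions. Reference [6] is a recent review. We know of no earlier proof that locates such a transition or covers a whole semimetallic phase.

Here we do both for the model of Ref. [1]. The two thresholds turn out to coincide, so no semimetal exists for $2<V<2.3$. We also find nodal rings. They are the incommensurate counterpart of the extra Dirac points of periodic graphene superlattices [7], and nodal lines are known in periodic Weyl superlattices as well [8].

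Section II defines the model, states the results and proves them. Section III summarizes them and lists what remains open.

## II. MODEL AND RESULTS

### A. Reduction to a staggered chain

As in Ref. [1], all hoppings equal 1 and the potential depends on the layer index $j$ along $z$. Put
$$\lambda=V/2,\qquad \omega=2\pi\alpha,\qquad \Omega=\omega+\pi .$$
At fixed $\mathbf k=(k_x,k_y)\in[-\pi/2,\pi/2)\times[-\pi,\pi)$ the Hamiltonian is
$$H=\sigma_z\Delta-2\cos k_y\,\sigma_x-2\sin k_x\,\sigma_y+V\cos(\theta+j\omega),\tag{1}$$
where $(\Delta\psi)_j=\psi_{j+1}+\psi_{j-1}$. A rotation about $\sigma_z$ turns the two middle terms into $m\sigma_x$, with
$$m(\mathbf k)=2\sqrt{\sin^2k_x+\cos^2k_y}.$$
The combinations $\psi_{j,A}\pm(-1)^j\psi_{j,B}$ then decouple, and $H\cong h_{m,\theta}\oplus h_{-m,\theta}$ with
$$h_{m,\theta}=\Delta+V\cos(\theta+j\omega)+m(-1)^j.\tag{2}$$
Chains of this type were studied in Ref. [9]. The Weyl points project to $m=0$.

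The DOS measure of the chain is
$$\nu_m(I)=\frac12\sum_{j=0,1}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\|\chi_I(h_{m,\theta})\delta_j\|^2 .$$
It is the thermodynamic limit of the eigenvalue count for every fixed $\theta$. Translation by one site gives $\nu_m=\nu_{-m}$. Conjugation by $(-1)^j$ sends $h_{m,\theta}$ to $-h_{-m,\theta+\pi}$, so $\nu_m$ is even in energy. The number of states per site between $0$ and $E>0$ is
$$N(E)=\int\frac{d^2k}{2\pi^2}\,\nu_{m(\mathbf k)}([0,E]).\tag{3}$$
The DOS at zero energy, $\rho(0)$, is the slope of $N$ at $0$. We denote the set of gapless chains by
$$S=\{m\in\mathbb R:\ 0\in\operatorname{spec}h_{m,\theta}\}.$$

Throughout, $\alpha$ is Diophantine: $\|n\alpha\|_{\mathbb T}\ge\gamma|n|^{-\tau}$ for all $n\ne0$ and some $\gamma>0$, $\tau\ge1$, where $\|\cdot\|_{\mathbb T}$ is the distance to $\mathbb Z$. This covers the golden mean $(\sqrt5-1)/2$ and almost every $\alpha$. It implies, for some $c_0\in(0,2)$,
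$$|e^{in\Omega}\pm1|\ge|\sin n\omega|\ge c_0(1+|n|)^{-\tau}\qquad(n\neq0).\tag{4}$$

### B. Main results

**Theorem 1 (the transition).**

(a) If $0<V<2$, then $S$ is finite and $N(E)=O(E^{1+\delta})$ for some $\delta>0$. In particular $\rho(0)=0$.

(b) If $V>2$, then $\liminf_{E\downarrow0}N(E)/E>0$.

For $\lambda<1$ define the analytic functions
$$A(y)=\sum_{n\ge1}\frac{\lambda^n\cos ny}{n\cos\pi n\alpha},\qquad B(y)=\sum_{n\ge1}\frac{\lambda^n\cos ny}{n\sin\pi n\alpha}.$$
Let $A_e$ be the part of $A$ with even $n$, and $B_o$ the part of $B$ with odd $n$. With $\langle\cdot\rangle$ the mean over a period, set
$$P=\langle e^{A}\rangle,\qquad Z=\langle e^{A_e}\cos B_o\rangle .\tag{5}$$

**Theorem 2 (Weyl cones).** Let $0<V<2$.

(a) If $Z\neq0$, then as $E\downarrow0$, uniformly for small $m$,
$$\nu_m([0,E])=\frac1{2\pi}\sqrt{(P^2E^2-Z^2m^2)_+}+o(E).$$
This is the state count of Weyl cones with velocities
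$$v_z=\frac2P,\qquad v_x=v_y=\frac{2|Z|}{P}.\tag{6}$$
Moreover $P\ge\frac2\pi\mathsf K(\lambda)$, where $\mathsf K$ is the complete elliptic integral of modulus $\lambda$. Hence $v_z\to0$ as $V\uparrow2$.

(b) If $\max|B_o|<\pi/2$, then $S=\{0\}$, $Z>0$, and
$$N(E)=\frac{P^3}{12\pi^2Z^2}\,E^3\,(1+o(1)).\tag{7}$$
For the golden mean this condition holds for all $V\le3/2$.

**Theorem 3 (nodal rings).** Let $0<V<2$.

(a) If $Z<0$, then $S$ contains some $m_0\in(0,V)$. The gap closes on the two rings $m(\mathbf k)=m_0$, and $N(E)\ge cE^2$ for some $c>0$ and small $E$.

(b) The pairs $(\alpha,V)$ with $\alpha$ Diophantine and $Z<0$ are dense in $(0,1)\times(0,2)$. So are the magic pairs, those with $Z=0$.

Thus the law $\rho(E)\sim E^2$ can fail below the transition, although $\rho(0)$ remains zero.

### C. Transfer matrices

Write $\psi_j=\epsilon_j\phi_j$, with $\epsilon_0=1$ and $\epsilon_{j+1}=-(-1)^j\epsilon_j$. The equation $h_{m,\theta}\psi=E\psi$ becomes
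$$\phi_{j+1}-\phi_{j-1}=\big[m-(-1)^jE+2\lambda\cos(\theta+j\Omega)\big]\phi_j.\tag{8}$$
The staggering has thus disappeared at $E=0$. Define
$$C_m(x)=\begin{pmatrix}m+2\lambda\cos x&1\\1&0\end{pmatrix},\qquad M_{m,E}(x)=C_{m+E}(x+\Omega)\,C_{m-E}(x).$$
We view $C_m$ as a cocycle over $x\mapsto x+\Omega$, and $M_{m,E}$ as one over $x\mapsto x+2\Omega$. The latter is minus the usual two-site transfer matrix. Conjugating $C_m$ by $T$ means forming $T(x+\Omega)^{-1}C_m(x)T(x)$. Note that
$$\det C_m=-1,\qquad C_{m+\mu}=C_me^{\mu J},\qquad J=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{9}$$

We use three known results.

**(F1)** [10] The spectrum of $h_{m,\theta}$ is independent of $\theta$ and equals the support of $\nu_m$, which has no atoms. An energy $E$ lies outside the spectrum exactly when $M_{m,E}$ is uniformly hyperbolic. The relation between rotation number and integrated DOS, together with the evenness of $\nu_m$, gives $2\pi\nu_m([0,E])=|r|$. Here $r\in[-\pi,\pi]$ is the mean angle through which $M_{m,E}$ turns a vector per step. In particular $r=0$ at $E=0$.

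**(F2)** [11] Let $X(x)$ be an analytic $SL(2,\mathbb C)$ cocycle over an irrational rotation of $\mathbb R/2\pi\mathbb Z$, and let $L(y)$ be the Lyapunov exponent of $X(x+iy)$. Then $L$ is convex and piecewise linear, with integer slopes. If $L(0)>0$ and $L$ is affine near $0$, then $X$ is uniformly hyperbolic.

**(F3)** Let $X$ be an analytic $SL(2,\mathbb R)$ cocycle over a Diophantine rotation, homotopic to the identity. Suppose that $L(y)=0$ near $y=0$ and that the rotation number is zero. Then $X$ is conjugate to a constant $\pm\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$ by a real analytic $T_0$ with $\det T_0=1$ and $T_0(x+2\pi)=\pm T_0(x)$. This is Avila's almost reducibility theorem [12] combined with Eliasson's reducibility theorem for rotation numbers that are rational with respect to the frequency [13].

### D. The zero mode at the Weyl points

For $\lambda<1$ we look for analytic $2\pi$-periodic solutions of
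$$f(x+\Omega)-f(x-\Omega)=(m+2\lambda\cos x)f(x).\tag{10}$$
The substitution in the next proof is a form of the chiral gauge for the Harper operator [14].

**Lemma 1.** Let $0<\lambda<1$.

(i) At $m=0$, Eq. (10) has a real solution with
$$\langle f^2\rangle=P,\qquad\langle f(x)f(x+\pi)\rangle=Z,\qquad\langle f(x)f(x+\omega)\rangle=1.\tag{11}$$

(ii) If $\max|B_o|<\pi/2$, then Eq. (10) has no nonzero solution for real $m\ne0$.

*Proof.* The Fourier coefficients of $f$ obey $(2i\sin n\Omega-m)f_n=\lambda(f_{n+1}+f_{n-1})$. Put $f_n=(-i)^ne^{i\Omega n^2/2}G_n$ and $G(y)=\sum G_ne^{iny}$. Summing the recursion and shifting $y$ by $\pi$ gives the equivalent equation
$$\big(1-\lambda e^{-i(y+\omega/2)}\big)G(y+\omega)-\big(1-\lambda e^{i(y-\omega/2)}\big)G(y-\omega)=mG(y+\pi).\tag{12}$$

Consider the even, nowhere vanishing function
$$\Xi=e^{(A+iB)/2}=\exp\sum_{n\ge1}\frac{i\lambda^ne^{-in\omega/2}}{n\sin n\omega}\cos ny .$$
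We have $e^{-in\omega/2}\cos n(y+\omega)-e^{in\omega/2}\cos ny=-i\sin(n\omega)\,e^{-in(y+\omega/2)}$. Summing over $n$, and using evenness for the lower signs, yields
$$\Xi(y\pm\omega)\,\overline{\Xi(y)}=\big(1-\lambda e^{\mp i(y\pm\omega/2)}\big)^{-1}.\tag{13}$$
With $G=\Xi\,\xi$, Eq. (12) therefore becomes
$$\xi(y+\omega)-\xi(y-\omega)=m\,g(y)\,\xi(y+\pi),\qquad g(y)=\overline{\Xi(y)}\,\Xi(y+\pi)=e^{A_e-iB_o}.\tag{14}$$

At $m=0$ the only solutions are constants. The solution space of the real equation (10) is thus one dimensional. It contains a real $f$ with $|f_n|=|\Xi_n|$, so $\langle f(x)f(x+t)\rangle=\langle\Xi(y+t)\overline{\Xi(y)}\rangle$ for all $t$. Taking $t=0,\pi,\omega$ and using Eq. (13) gives Eq. (11). This also shows that $Z=\langle g\rangle$.

For (ii), multiply Eq. (14) by $\overline{\xi(y+\pi)}$ and average. The left side gives $2i\sum(-1)^n\sin(n\omega)|\xi_n|^2$, which is imaginary. Hence $m\langle\operatorname{Re}g(y)\,|\xi(y+\pi)|^2\rangle=0$. Since $\operatorname{Re}g>0$, we get $\xi=0$. ∎

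From the solution in (i) form
$$T(x)=\frac1{\sqrt2}\begin{pmatrix}f(x)&-f(x+\pi)\\ f(x-\Omega)&f(x-\omega)\end{pmatrix}.\tag{15}$$
Equation (10) at $x$ and at $x+\pi$ gives $C_0(x)T(x)=T(x+\Omega)\sigma_z$. So $\det T$ is invariant under the shift by $\Omega$ and is constant. By Eq. (11) it equals 1. Thus $C_0$ is conjugate to $\sigma_z$ for every $\lambda<1$.

### E. The semimetal at $V<2$

We first show that every gapless chain has the same structure as the one at $m=0$.

**Lemma 2.** Let $0<\lambda<1$. Then $m\in S$ if and only if $C_m$ is conjugate to $\sigma_z$ by a real analytic, $2\pi$-periodic $T$ with $\det T=1$. Any such $T$ is homotopic to a constant. For $m\in S$, Eq. (10) has a nonzero real solution, and $|m|<V$.

*Proof.* If $T$ exists, the iterates of $M_{m,0}$ are bounded, so $m\in S$ by (F1).

Conversely, let $m\in S$ and apply (F2) to $iC_m$. The function $L$ is even. Since $C_m(x+iy)=\lambda e^{y-ix}[\operatorname{diag}(1,0)+o(1)]$ as $y\to+\infty$, we have $L(y)=\ln\lambda+y+o(1)$. Its slope on $y>0$ is therefore 0 or 1. The slope cannot be 1 throughout, because $L(0)\ge0>\ln\lambda$. So $L$ is constant near $0$. This constant is zero, since otherwise $M_{m,0}$ would be uniformly hyperbolic.

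By (F3), some $T_0$ conjugates $M_{m,0}$ to a constant $M_*$ that is unipotent up to sign. The periodic matrix $Q(x)=T_0(x+\Omega)^{-1}C_m(x)T_0(x)$ satisfies $Q(x+\Omega)Q(x)=M_*$. Hence
$$Q(x+2\Omega)=M_*Q(x)M_*^{-1}.$$
Conjugation by $M_*$ has no eigenvalue other than 1, so all nonconstant Fourier modes of $Q$ vanish. The constant $Q$ has determinant $-1$ and therefore distinct real eigenvalues. As $Q^2=M_*$, these are $\pm1$. A constant change of basis now gives $T$.

Let the first column of $T$ make $d$ half-turns over a period. The matrix $C_m(x)$ is homotopic to the reflection $\sigma_x$ and maps this column to its translate. So $d=-d=0$. This shows that $T$ is periodic and homotopic to a constant.

The entry $f=T_{11}$ is nonzero and solves Eq. (10). Multiplying that equation by $f$ and averaging gives $\langle(m+V\cos x)f^2\rangle=0$, whence $|m|<V$. ∎

The next lemma describes how the gap closes. Its proof adapts Rüssmann's argument that a formally trivial normal form converges [15], and the averaging method of Moser and Pöschel [16].

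**Lemma 3.** Let $0<\lambda<1$. Then $S$ is finite. For each $m_0\in S$ there are an integer $K\ge1$ and real numbers $a\ne0$, $b>0$ such that, as $E\downarrow0$ and uniformly for small $\mu=m-m_0$,
$$\nu_m([0,E])=\frac1\pi\sqrt{(b^2E^2-a^2\mu^{2K})_+}+o(E).\tag{16}$$
For small $E$ and $\mu$, the left side is exactly zero when $|a\mu^K|\ge2bE$.

*Proof.* Take $T$ from Lemma 2 at $m_0$, with first row $(u,w)$. Rescale its columns, keeping $\det T=1$, so that $\langle u^2\rangle=\langle w^2\rangle=:b$. By Eq. (9), $T$ conjugates $C_{m_0+\mu}$ to $\sigma_ze^{F_0}$, where
$$F_0=\mu J_T,\qquad J_T=T^{-1}JT=\begin{pmatrix}-uw&-w^2\\u^2&uw\end{pmatrix}.\tag{17}$$

*Step 1: normal form.* Suppose the cocycle is $\sigma_ze^{F_l}$, with $F_l$ traceless, real analytic in $(x,\mu)$, and $O(\mu^{2^l})$. Let $a_l(\mu)\sigma_z$ be the diagonal part of $\langle F_l\rangle$. Solve
$$\sigma_zY(x+\Omega)\sigma_z-Y(x)=F_l-a_l\sigma_z$$
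by Fourier series. The divisors are $e^{in\Omega}-1$ with $n\ne0$ on the diagonal, and $-(e^{in\Omega}+1)$ off it. They are controlled by Eq. (4). Conjugation by $e^Y$ gives $\sigma_ze^{F_{l+1}}$ with $F_{l+1}=a_l\sigma_z+O(\mu^{2^{l+1}})$.

If $a_l=O(\mu^{2^{l+1}})$, we repeat the step. Otherwise we stop. In that case a conjugacy of the form $T+O(\mu)$ has produced
$$\sigma_z\exp\!\big[a\mu^K\sigma_z+O(\mu^{K+1})\big],\qquad a\ne0.\tag{18}$$

*Step 2: if the procedure never stops, $m_0$ is an interior point of $S$.* Fix $d_0>0$ and let $\varepsilon_l$ be the supremum of $\|F_l\|$ on $|\operatorname{Im}x|\le d_0(1+2^{-l})$, $|\mu|\le\delta_l$. By Eq. (4) there is a constant $\Lambda>1$ such that $Y$ and $F_{l+1}$ are bounded by $\Lambda^{l+1}\varepsilon_l$ on the next strip, as long as this quantity is small. Choose
$$\delta_{l+1}=\delta_l\,(2\Lambda)^{-(l+2)2^{-l-1}}.$$
Since $F_{l+1}$ vanishes to order $2^{l+1}$ in $\mu$, the Schwarz lemma gives $\varepsilon_{l+1}\le\varepsilon_l/(2\Lambda)$. For small $\delta_0$ the bounds $\Lambda^{l+1}\varepsilon_l\le2^{-l}\Lambda\varepsilon_0$ are then small and summable. Also $\inf\delta_l>0$. The conjugacies converge, so $C_{m_0+\mu}$ is conjugate to $\sigma_z$ for all small $\mu$.

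*Step 3: if it stops, Eq. (16) holds and $m_0$ is isolated in $S$.* Put $s=E+|\mu|^K$. By Eqs. (9) and (18), $M_{m,E}$ is conjugate to
$$1+2a\mu^K\sigma_z+E\big[\sigma_zJ_T(x+\Omega)\sigma_z-J_T(x)\big]+o(s)$$
as $s\to0$. One more conjugation, of the form $e^{EY(x)}$ and with divisors $e^{2in\Omega}-1$, replaces the bracket by its mean. By Eq. (17) the result is
$$1+2\begin{pmatrix}a\mu^K&bE\\-bE&-a\mu^K\end{pmatrix}+o(s).$$
All these conjugacies are homotopic to constants and so preserve $r$.

The angle $\varphi$ of a vector now changes in one step by $-2(bE+a\mu^K\sin2\varphi)+o(s)$. Fix $\eta>0$. For small $s$, this monotone map lies between the time-one maps of the two flows
$$\dot\varphi=-2\big(bE\pm\eta s+a\mu^K\sin2\varphi\big).$$
Hence $r$ lies between their rotation rates,
$$-2\operatorname{sgn}(bE\pm\eta s)\sqrt{\big((bE\pm\eta s)^2-a^2\mu^{2K}\big)_+}.$$
If $|a\mu^K|\ge2bE$, both rates vanish for a suitable fixed $\eta$. Otherwise $s=O(E)$, and letting $\eta\to0$ gives Eq. (16) through (F1). For each small $\mu\ne0$ we have found $\nu_m([0,E])=0$ for some $E>0$. Since $\nu_m$ is even, $m\notin S$.

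*Step 4.* Every point of the compact set $S$ is either isolated or interior. If $S$ contained an interval, an endpoint of a maximal such interval would be neither. So all points are isolated, $S$ is finite, and the procedure always stops. ∎

*Proof of Theorem 1(a).* The distance from $0$ to the spectrum is Lipschitz in $m$. It is therefore bounded below outside any neighborhood of $S$. Let $K$ be the largest of the finitely many exponents in Lemma 3. Then $\nu_m([0,E])=O(E)$, and it vanishes unless $m$ is within $O(E^{1/K})$ of $S$. Since $S\subset(-2,2)$, the corresponding momenta lie near the two Weyl projections or near regular level curves of $m(\mathbf k)$. They have area $O(E^{1/K})$. Equation (3) gives $N(E)=O(E^{1+1/K})$. ∎

### F. Weyl cones and nodal rings

*Proof of Theorem 2.* At $m_0=0$ use the matrix (15). Equations (11) and (17) give $b=P/2$ and $a_0(\mu)=Z\mu/2$. If $Z\ne0$, the procedure stops at once with $K=1$ and $a=Z/2$, and Eq. (16) is the stated formula. Near a Weyl projection $m\simeq2q_\perp$, where $q_\perp$ is the in-plane momentum measured from it. Comparison with the cone count $(\pi v_z)^{-1}\sqrt{(E^2-v_x^2q_\perp^2)_+}$ gives Eq. (6). By the Cauchy–Schwarz inequality and Eq. (13),
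$$P=\langle|\Xi|^2\rangle\ge\big\langle|1-\lambda e^{iy}|^{-1}\big\rangle=\tfrac2\pi\mathsf K(\lambda).$$

If $\max|B_o|<\pi/2$, then $Z>0$ by Eq. (5), and $S=\{0\}$ by Lemmas 1(ii) and 2. The two Weyl projections together contribute the area element $\pi m\,dm\,(1+o(1))$. Inserting part (a) into Eq. (3) gives Eq. (7).

For the golden mean and $\lambda\le3/4$,
$$|B_o|\le\sum_{n\ \mathrm{odd}}\frac{(3/4)^n}{n|\sin\pi n\alpha|}.$$
The denominators for $n=1,3,5,7,9$ exceed $0.93,\ 1.32,\ 1.39,\ 5.9,\ 8.8$, so these terms sum to less than $1.33$. If $p$ is the integer nearest to $n\alpha$, then
$$1\le|p^2+pn-n^2|=|p-n\alpha|\,|p+n/\alpha|<3n\|n\alpha\|_{\mathbb T}.$$
Thus every denominator exceeds $2/3$, and the remaining terms sum to less than $\frac32\cdot\frac{16}{7}(3/4)^{11}<0.15$. The total is below $1.48<\pi/2$. ∎

*Proof of Theorem 3(a).* Suppose $S$ has no positive element. Then for all $m>0$ the cocycle $M_{m,0}$ has an expanding direction that is continuous in $(x,m)$. By uniqueness this direction is invariant under $C_m$. For large $m$ it lies in the positive quadrant. By continuity in $m$ it is therefore spanned, for all $m>0$, by a continuous periodic unit vector $e_m(x)$ with
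$$C_m(x)e_m(x)=\kappa_m(x)\,e_m(x+\Omega),\qquad\kappa_m>0.$$
For small $m>0$, however, Eq. (18) reads $\operatorname{diag}(1+Zm/2,\,-1+Zm/2)+O(m^2)$. When $Z<0$, the expanding direction lies in a narrow invariant cone around the second axis, where the multiplier is negative. This is a contradiction.

Hence $S$ contains some $m_0>0$, and $m_0<V<2$ by Lemma 2. By Eq. (16), $\nu_m([0,E])\ge c'E$ on a band of width of order $E^{1/K}\ge E$ around the rings. So $N(E)\ge cE^2$. ∎

*Proof of Theorem 3(b).* Fix a Diophantine $\alpha_0$. The function $Z(\alpha_0,\cdot)$ is analytic in $\lambda$ and equals 1 at $\lambda=0$. Near any prescribed coupling we can therefore choose $\lambda'<\lambda$ at which its values are nonzero and of the same sign.

Infinitely many convergents $p/q$ of $\alpha_0$ have $q$ odd. For such a convergent put $\eta=\lambda^q/(3\pi q^2)$. Choose $\alpha$ with
$$\alpha-\frac pq\in\Big[\eta,\ \eta+\frac\eta q\Big],\qquad\|n\alpha\|_{\mathbb T}\ge\frac{\eta}{4qn^2}\quad\text{for all }n\ge1.$$
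This is possible because the second condition excludes measure at most $(\pi^2/12)\,\eta/q$. The number $\alpha$ is Diophantine, and $|\alpha-\alpha_0|\le2q^{-2}$ for large $q$.

The $n$th coefficient of $\ln g=A_e-iB_o$ is at most $\lambda^n/(n\|2n\alpha\|_{\mathbb T})$ in modulus. Let $q\to\infty$ and split the series:

- The terms with $n\le(\ln q)^2$ sum uniformly to $\ln g$ at $\alpha_0$, up to $o(1)$, by the Diophantine property of $\alpha_0$.
- For $(\ln q)^2<n<2q$ with $n\ne q$, we have $\|2n\alpha\|_{\mathbb T}\ge1/(2q)$ because $q$ is odd. These terms sum to $O(q\lambda^{(\ln q)^2})=o(1)$.
- The terms with $n\ge2q$ sum to $O(q^4\lambda^q)=o(1)$.
- The term $n=q$ is $\pm3i\cos qy+o(1)$. At coupling $\lambda'$ it is $o(1)$.

Averaging over the fast variable $qy$ in $Z=\langle g\rangle$ gives
$$Z(\alpha,\lambda)\to J_0(3)\,Z(\alpha_0,\lambda),\qquad Z(\alpha,\lambda')\to Z(\alpha_0,\lambda'),$$
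where $J_0$ is the Bessel function. Since $J_0(3)<0$, the function $Z(\alpha,\cdot)$ takes both signs on $[\lambda',\lambda]$ for large $q$, and so also vanishes there. ∎

### G. The metal at $V>2$

Now let $\lambda>1$. We construct localized zero modes from the extended mode at coupling $1/\lambda$. Duality makes the parameter $m$ imaginary, as in the duality of the chain with imaginary potential [17]. Accordingly, let
$$\hat C_m(x)=\begin{pmatrix}(im+2\cos x)/\lambda&1\\1&0\end{pmatrix},\qquad R(\vartheta)=\operatorname{diag}(e^{i\vartheta},-e^{-i\vartheta}).$$
The matrix (15) at coupling $1/\lambda$ conjugates $\hat C_m$ to $R(0)\exp(imJ_T/\lambda)$. Define the symmetric closed set
$$\Theta=\Big\{\vartheta\in\mathbb R:\ |e^{i(n\Omega+2\vartheta)}+1|\ge\tfrac{c_0}2(1+|n|)^{-\tau-2}\ \text{ for all }n\in\mathbb Z\Big\}.$$
By Eq. (4), a point with $|\vartheta|\le\eta$ can violate the $n$th condition only if $(1+|n|)^\tau\ge c_0/(4\eta)$. Each condition removes a length $O((1+|n|)^{-\tau-2})$. So $[-\eta,\eta]\setminus\Theta$ has measure $O(\eta^{1+1/\tau})$. In particular, $\Theta$ has positive measure in every interval with endpoint $0$.

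The next lemma is a complex version of the Dinaburg–Sinai iteration [18].

**Lemma 4.** There are $m_1>0$ and a Lipschitz function $\vartheta:[0,m_1]\to\mathbb C$ with $\vartheta(0)=0$ and the following property. Whenever $\operatorname{Re}\vartheta(m)\in\Theta$, the cocycle $\hat C_m$ is analytically conjugate to $R(\vartheta(m))$.

*Proof.* Measure Lipschitz constants in the variable $m/m_1$. Fix a small $d_0>0$. For matrix functions of $x$ depending on $m\in I_l$, use the submultiplicative norm
$$\|F\|_l=\sum_ne^{d_0(1+2^{-l})|n|}\big(\sup\nolimits_{I_l}\|\hat F(n)\|+\operatorname{Lip}_{I_l}\hat F(n)\big),$$
where $\hat F(n)$ are the Fourier coefficients. Start with $I_0=[0,m_1]$, $\vartheta_0=0$ and $F_0=imJ_T/\lambda$, so that $\|F_0\|_0\le\varepsilon_0=O(m_1)$. Set $\varepsilon_l=\varepsilon_0^{(3/2)^l}$ and $n_l=2^{l+1}|\ln\varepsilon_l|/d_0$.

Suppose that on $I_l$ the cocycle is conjugate to $R(\vartheta_l)e^{F_l}$, with $F_l$ traceless and $\|F_l\|_l\le\varepsilon_l$. Suppose also that $\vartheta_l$ is defined on all of $I_0$, with supremum and Lipschitz constant $O(\varepsilon_0)$. Let $I_{l+1}\subset I_l$ be the set on which
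$$|e^{i(n\Omega\pm2\vartheta_l)}+1|\ge\tfrac{c_0}8(1+|n|)^{-\tau-2}\qquad(|n|\le n_l).\tag{19}$$
Write the diagonal part of $\langle F_l\rangle$ as $i\beta_l\sigma_z$, and let $F_l'$ be the truncation of $F_l$ to $|n|\le n_l$. On $I_{l+1}$ solve
$$R(\vartheta_l)^{-1}Y(x+\Omega)R(\vartheta_l)-Y(x)=F_l'-i\beta_l\sigma_z.$$
Equations (4) and (19) give $\|Y\|_{l+1}=O(n_l^{2\tau+4}\varepsilon_l)$. The divisors enter squared because of the Lipschitz constant. The choice of $n_l$ gives $\|F_l-F'_l\|_{l+1}\le\varepsilon_l^2$.

Conjugation by $e^Y$ thus yields $R(\vartheta_l+\beta_l)e^{F_{l+1}}$, with
$$\|F_{l+1}\|_{l+1}=O(n_l^{4\tau+8}\varepsilon_l^2)\le\varepsilon_{l+1}$$
for all $l$, provided $m_1$ is small. Extend $\beta_l$ to $I_0$ with supremum and Lipschitz constant $O(\varepsilon_l)$, and put $\vartheta_{l+1}=\vartheta_l+\beta_l$.

The limit $\vartheta$ is Lipschitz, and $|\vartheta-\vartheta_l|=O(\varepsilon_l)$. At $m=0$ every $F_l$ vanishes, so $\vartheta(0)=0$. If $\operatorname{Re}\vartheta(m)\in\Theta$, then Eq. (19) holds at every step. This follows from $|\varrho e^{it}+1|\ge\sqrt\varrho\,|e^{it}+1|$ for $\varrho>0$ and from $\varepsilon_l\ll n_l^{-\tau-2}$. For such $m$ the conjugacies converge on $|\operatorname{Im}x|\le d_0$. ∎

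*Proof of Theorem 1(b).* Let $\mathcal G=\{m\in[0,m_1]:\operatorname{Re}\vartheta(m)\in\Theta\}$.

*Step 1: $\mathcal G$ has positive measure.* If $\operatorname{Re}\vartheta\equiv0$, then $\mathcal G=[0,m_1]$. Otherwise the range of $\operatorname{Re}\vartheta$ contains an interval with endpoint $0$, so the image of $\mathcal G$ has positive measure. Since Lipschitz maps send null sets to null sets, $|\mathcal G|>0$. No nondegeneracy of $\vartheta$ is needed, so the magic couplings of the dual chain are covered too.

*Step 2: $\vartheta$ is real on $\mathcal G$.* For $m\in\mathcal G$, the upper left entry of the conjugacy is a nonzero analytic periodic solution of
$$e^{i\vartheta}f(x+\Omega)-e^{-i\vartheta}f(x-\Omega)=\lambda^{-1}(im+2\cos x)f(x).\tag{20}$$
The function $f^*(x)=\overline{f(\pi-x)}$ solves the same equation with $\bar\vartheta$ in place of $\vartheta$. Hence $\mathbf f(x)=(f^*(x),e^{-i\bar\vartheta}f^*(x-\Omega))^T$ satisfies $\hat C_m(x)\mathbf f(x)=e^{i\bar\vartheta}\mathbf f(x+\Omega)$.

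Transform $\mathbf f$ to the frame in which the cocycle is $R(\vartheta)$, and take a nonzero Fourier coefficient. For some $n$, the number $e^{i(\bar\vartheta+n\Omega)}$ then equals $e^{i\vartheta}$ or $-e^{-i\vartheta}$. The second case means $e^{i(n\Omega+2\operatorname{Re}\vartheta)}=-1$, which is excluded on $\Theta$. In the first case, taking moduli gives $\operatorname{Im}\vartheta=0$.

*Step 3: localized zero modes.* Put $\phi_j=i^jf_j$, where $f_j$ are the Fourier coefficients of $f$. Equation (20) becomes
$$\phi_{j+1}-\phi_{j-1}=\big[m-2\lambda\sin(\vartheta+j\Omega)\big]\phi_j.$$
This is Eq. (8) with $E=0$ and the real phase $\theta_m=\vartheta(m)+\pi/2$. So for each $m\in\mathcal G$, the operator $h_{m,\theta_m}$ has an exponentially decaying zero mode $\psi$, which we normalize.

*Step 4: counting states.* Choose a site $j$ with $c=|\psi_j|>0$. If $|\theta-\theta_m|\le cE/(2V)$, then $\|h_{m,\theta}\psi\|\le cE/2$. The projection $\Pi=\chi_{[-E,E]}(h_{m,\theta})$ therefore satisfies $\|(1-\Pi)\psi\|\le c/2$, and
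$$\|\Pi\delta_j\|\ge|\langle\delta_j,\Pi\psi\rangle|\ge c/2.$$
The average of $\|\Pi\delta_j\|^2$ over $\theta$ depends only on the parity of $j$. Thus, for small $E$,
$$2\nu_m([0,E])\ge\frac12\cdot\frac{cE}{2\pi V}\cdot\frac{c^2}{4}.$$
So $\liminf_{E\downarrow0}\nu_m([0,E])/E>0$ for every $m\in\mathcal G$. The momenta with $m(\mathbf k)\in\mathcal G$ have positive area, and Fatou's lemma applied to Eq. (3) completes the proof. ∎

The zero modes constructed here are localized along $z$ and are Bloch waves in the plane. This supports the two-dimensional picture of the metal proposed in Ref. [1], and it applies as soon as $V$ exceeds 2.

## III. SUMMARY

For every Diophantine frequency, the Weyl semimetal (1) becomes a metal exactly at the Aubry–André point $V=2$. This replaces the numerical estimate $V\approx2.3$, and it rules out the reported window in which the system would be localized along $z$ yet semimetallic. For $V<2$ the gap closes only at the Weyl points and on at most finitely many rings. The velocities are given by Eqs. (5) and (6). Rings must be present when $Z<0$, which happens on a dense set of parameters.

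Several questions remain open. We have not treated the point $V=2$ itself or the rate at which the DOS sets in above it. For the golden mean with $3/2<V<2$, we prove $\rho(0)=0$ but do not decide whether rings occur. The Fermi-arc geometry of Ref. [1], in which the potential varies along $\hat x-\hat y$, leads to a different chain and is not covered.
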